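\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ranked Pairs and Schulze Have Metric Distortion $\sqrt{n}+\frac32-o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In metric voting, $m$ voters and $n$ candidates lie in an unknown metric space, and a rule sees only how each voter ranks the candidates by distance. The \emph{distortion} of the rule is the worst-case ratio between the total distance of the voters to its winner and to the best candidate. Kempe showed that Ranked Pairs and the Schulze rule have distortion between $\sqrt{n/2}$ and $(2\sqrt2+o(1))\sqrt n$, using a bound on the cost ratio along a chain of pairwise preferences.

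We close this gap up to an additive error that tends to $0$. For all $n\ge3$, the distortion of both rules lies between $\sqrt n+\frac32-O(1/\sqrt n)$ and $\sqrt n+\frac32$. Whenever $n-1=\lfloor k^2/4\rfloor$ for an integer $k$, it is exactly $1+2(n-1)/(k-1)$; for instance, it is $11/3$ for five candidates. Moreover, for every $n$, the two rules have the same distortion as each other, and as River, Stable Voting, and every other rule that selects a Split Cycle winner.

The proofs rest on an exact reformulation of distortion along a chain as a packing problem. The same tool gives a chain bound whose growth rate is optimal for every level $p$ of pairwise support, improving the known rate for all $p>\frac12$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ranked ballot says which candidates a voter prefers, but not by how much. Distortion \cite{PR06} measures the welfare lost because of this. In the metric model of Anshelevich et al.\ \cite{ABEPS18}, voters and candidates are points of a common metric space, the cost of a candidate is his\footnote{As in \cite{Kempe20}, voters are female and candidates are male.} total distance to the voters, and the rule must choose a cheap candidate from the rankings alone. No deterministic rule has distortion below $3$, and the Copeland rule has distortion $5$ \cite{ABEPS18}. After an improvement to $2+\sqrt5$ by Munagala and Wang \cite{MW19}, the optimal value $3$ was attained by Gkatzelis, Halpern, and Shah \cite{GHS20}, and then with a simpler rule by Kizilkaya and Kempe \cite{KK22}.

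Those optimal rules were designed for the metric model. It is equally natural to ask how the established rules fare, and two of the most prominent are Ranked Pairs \cite{Tideman87} and the Schulze rule \cite{Schulze11}. Ranked Pairs has distortion $3$ when there are at most four candidates (\cite{ABEPS18}; see also \cite[Theorem A.2]{CRTW25}), and was at first conjectured to have distortion $3$ in general. Goel, Krishnaswamy, and Munagala \cite{GKM17} refuted this with a lower bound of $5$ for both rules. Kempe \cite{Kempe20} then found the order of growth: for $n$ candidates, the distortion of either rule is asymptotically between
\[
 \tfrac{\sqrt2}{2}\sqrt n \qquad\text{and}\qquad 2\sqrt2\,\sqrt n+o(\sqrt n).
\]
To our knowledge, these are still the best bounds. They differ by a factor of $4$, and they leave open whether one of the two rules is better than the other.

Kempe's upper bound comes from a statement about chains, which he proves by exhibiting a flow in the dual of a linear program. If each of $\ell$ candidates is preferred to the next by at least a $p$ fraction of the voters, then the first costs at most $\ell/p-1$ times as much as the last for even $\ell$, and at most $(\ell-1)/p+1$ times as much for odd $\ell$. The chains that matter for Ranked Pairs and Schulze have $p$ close to $1$. In that range the bound barely improves as $p$ grows, so he first thins the chain to one with $p=\frac12$.

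\subsection{Our Contribution}

Both rules always elect an \emph{immune} candidate: every pairwise defeat of the winner can be answered by a chain of victories that are at least as strong. The immune candidates are exactly the winners of Split Cycle \cite{HP23a}. Our main result covers every rule with this property.

\begin{theorem}\label{thm:main}
For each $n\ge2$, all rules that always elect an immune candidate have the same distortion $D_n$ on elections with $n$ candidates. These include Ranked Pairs, the Schulze rule, River, and Stable Voting, under any tie breaking. With $N=n-1$, the following hold.
\begin{enumerate}
\item For all $n$,
\[
 D_n\;\le\;1+2\max_{g\in\{1,2,\ldots\}}\frac{gN}{N+g(g-1)} .
\]
In particular, $D_n\le\sqrt n+\frac32$ for all $n\ge3$.
\item If $N=\lfloor k^2/4\rfloor$ for an integer $k\ge2$, then $D_n=1+\frac{2N}{k-1}$.
\item For all $n$, $D_n\ge\sqrt n+\frac32-O(1/\sqrt n)$.
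\end{enumerate}
\end{theorem}

Thus, both of Kempe's bounds can be improved, and the leading constant is $1$. The first values given by part 2 are
\[
\begin{array}{c|ccccccc}
 n & 2&3&5&7&10&13&17\\ \hline
 D_n & 3&3&11/3&4&23/5&5&39/7
\end{array}
\]
So the known guarantee of $3$ for four candidates already fails for five. On the other hand, the rules meet Copeland's general guarantee of $5$ for up to $13$ candidates.

In Section~\ref{sec:framework}, we set up the analysis. A voter is summarized by the set of links of the chain with which she disagrees, and a metric by one height per candidate. This loses nothing, and turns distortion into a fractional packing problem. Upper bounds are then certified by weighting some \emph{pivot} candidates along the chain. The gain over previous work comes from accounting for all links near a pivot at once.

As a first application, Section~\ref{sec:chains} gives a chain bound of $1+2\ell/\psi(p)$ for an explicit function $\psi$, and shows that it is tight up to an additive term independent of $\ell$. For example, when $1/(1-p)$ is an integer, the correct growth rate in $\ell$ is $2(1-p)/p$, in place of $1/p$.

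We prove Theorem~\ref{thm:main} in Section~\ref{sec:rp}. The exact values come from periodic instances. To get an error of $o(1)$ for \emph{all} $n$, we superimpose two instances with slightly different periods.

\subsection{Additional Related Work}

Our heights, and the metrics that we build from them, are the \emph{biased metrics} of Charikar and Ramakrishnan \cite{CR22} (see also \cite{CRWW24}), specialized to a chain. Lemmas~\ref{lem:voter} and~\ref{lem:realize} should be credited to that framework; we prove them to keep the paper self-contained. Adding up contributions from the two sides of a fixed candidate is in the spirit of the proxy argument of Charikar, Ramakrishnan, Tan, and Wang \cite{CRTW25}. Rankings made of reversed blocks were used for lower bounds in \cite{GKM17,Kempe20}, and a union bound along the chain also appears in \cite{Kempe20}. The new ingredients here are the weighting of pivots and the instances that match it.

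Ranked Pairs and Schulze depend only on pairwise vote counts. The best distortion of any deterministic rule of this kind is between $3.1828$ and $1+2\sqrt2$, by work of Lin and Wang \cite{LW26} improving on \cite{CRTW25}. For randomized rules with access to full rankings, the optimum is between $2.1126$ \cite{CR22} and $2.1248$ \cite{CFHRWY26}. Our results do not change either range.

\section{Preliminaries}\label{sec:prelim}

\subsection{Voters, Candidates, and Distortion}

An election has a set $X$ of $n$ candidates and a set $V$ of $m$ voters. Each voter $v$ has a strict ranking $\succ_v$ of $X$, and $p_{x,y}$ denotes the fraction of voters with $x\succ_v y$. A \emph{rule} maps each election to a winner. We write $[N]=\{1,\ldots,N\}$ and $t^+=\max(t,0)$.

A pseudo-metric $d$ on $V\cup X$ is \emph{consistent} with the election if $x\succ_v y$ implies $d(v,x)\le d(v,y)$. To specify one, it is enough to give non-negative voter--candidate distances satisfying
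\begin{equation}\label{eq:triangle}
 d(v,x)\le d(v,y)+d(v',y)+d(v',x)\qquad\text{for all }v,v'\in V,\ x,y\in X,
\end{equation}
because shortest paths then extend them to $V\cup X$ without changing them.

\begin{definition}[Cost, Distortion]
The \emph{cost} of a candidate $x$ is $C(x)=\sum_v d(v,x)$. The \emph{distortion} of a rule for $n$ candidates is the supremum of $C(w)/\min_x C(x)$, where $w$ is the winner, over all elections with $n$ candidates and any number of voters, and all consistent $d$.
\end{definition}

For a rule that uses randomness, $C(w)$ is replaced by its expectation. Theorem~\ref{thm:main} and its proof apply to such rules as well.

\subsection{Ranked Pairs, the Schulze Rule, and Immunity}

Ranked Pairs goes through the ordered pairs $(x,y)$ from largest $p_{x,y}$ to smallest. It keeps each pair as a directed edge unless that edge would close a cycle, and elects the candidate with no incoming edge. The Schulze rule lets $s_{x,y}$ be the maximum, over paths from $x$ to $y$, of the smallest value $p_{x',y'}$ of a step $(x',y')$ of the path. It elects a candidate $w$ with $s_{w,y}\ge s_{y,w}$ for all $y\neq w$.

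\begin{definition}[Immunity]
A candidate $w$ is \emph{immune} if for every $y\ne w$, there are distinct candidates $w=x_0,x_1,\ldots,x_N=y$ with $p_{x_{e-1},x_e}\ge p_{y,w}$ for all $e\in[N]$.
\end{definition}

It is well known that both rules elect immune candidates (see, e.g., \cite{Kempe20,HP23a}). In Ranked Pairs, the pair $(y,w)$ was rejected, so pairs of at least the same weight already formed a path from $w$ to $y$. For the Schulze rule, $s_{w,y}\ge s_{y,w}\ge p_{y,w}$. The winners of River \cite{DBH25} and Stable Voting \cite{HP23b} are immune as well. We use no other property of any of these rules.

\section{Breaks, Packings, and Pivots}\label{sec:framework}

Fix a \emph{chain} of distinct candidates $x_0,\ldots,x_N$. Our goal is to compare $C(x_0)$ with $C(x_N)$. For $e\in[N]$, \emph{link} $e$ is the pair $(x_{e-1},x_e)$. A voter $v$ \emph{breaks} link $e$ if $x_e\succ_v x_{e-1}$, and $S_v\subseteq[N]$ is the set of links that she breaks.

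\subsection{From Metrics to Heights and Back}

A \emph{height vector} is a sequence $h_0\ge h_1\ge\cdots\ge h_N=0$. We write $\delta_e=h_{e-1}-h_e$ and $H=h_0=\sum_e\delta_e$. Removing a set $S\subseteq[N]$ of links cuts $\{0,\ldots,N\}$ into intervals, which we call the \emph{blocks} of $S$. The \emph{drop} of a block $\{i,\ldots,j\}$ is $h_i-h_j$. Define
\[
 L(S)=\text{the height at the end of the block containing }0,
 \qquad
 R(S)=\text{the largest drop of a block}.
\]
In particular, $L(\emptyset)=0$ and $R(\emptyset)=H$. For non-negative weights $\mu$ on the subsets of $[N]$, let $L(\mu)=\sum_S\mu(S)L(S)$ and $R(\mu)=\sum_S\mu(S)R(S)$.

The next two lemmas show that $L$ measures how much farther a voter can be from $x_0$ than from $x_N$, while $R/2$ measures how close she can be to $x_N$.

\begin{lemma}\label{lem:voter}
Let $d$ be consistent with the election, and set $h_i=\min_{t\le i}d(x_t,x_N)$. Then, every voter $v$ satisfies
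\[
 d(v,x_0)-d(v,x_N)\le L(S_v)\qquad\text{and}\qquad 2d(v,x_N)\ge R(S_v).
\]
If $x_0\succ_v x_N$, then both inequalities also hold with $\emptyset$ in place of $S_v$.
\end{lemma}

\begin{proof}
By transitivity, $v$ ranks each block of $S_v$ in order of increasing index. Let $\{0,\ldots,j\}$ be the first block, and choose $t\le j$ with $h_j=d(x_t,x_N)$. Then $d(v,x_0)\le d(v,x_t)\le d(v,x_N)+h_j$, which is the first inequality.

Now let $\{i,\ldots,j\}$ be a block with positive drop. Then $h_j=d(x_t,x_N)$ for some $i<t\le j$, and $x_i\succ_v x_t$. Hence,
\[
 h_i\le d(x_i,x_N)\le d(v,x_i)+d(v,x_N)\le d(v,x_t)+d(v,x_N)\le h_j+2d(v,x_N).
\]
Finally, if $x_0\succ_v x_N$, then $d(v,x_0)\le d(v,x_N)$, and so $H=d(x_0,x_N)\le2d(v,x_N)$.
\end{proof}

\begin{lemma}\label{lem:realize}
Given a height vector and sets $S_v\subseteq[N]$, let each voter $v$ rank the blocks of $S_v$ from last to first, and the candidates within a block by increasing index. Then $v$ breaks exactly the links in $S_v$, and there is a consistent pseudo-metric in which, for all $v$,
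\[
 d(v,x_0)-d(v,x_N)=L(S_v)\qquad\text{and}\qquad 2d(v,x_N)=R(S_v).
\]
\end{lemma}

\begin{proof}
The claim about broken links is immediate. Let $r_v=R(S_v)/2$, and set $d(v,x_i)=r_v+h_j$, where $j$ is the last index of the block of $S_v$ containing $i$. These distances are constant on blocks and weakly smaller on later blocks, so they are consistent. They also give the two equalities.

Since $h_i-2r_v\le h_j\le h_i$, we have $|d(v,x_i)-h_i|\le r_v$. Also, $v$ is at distance at least $r_v$ from every candidate. For all voters $v,v'$ and candidates $x_i,y$, it follows that
\[
 d(v,x_i)\le h_i+r_v\le d(v',x_i)+r_{v'}+r_v\le d(v',x_i)+d(v',y)+d(v,y),
\]
which is \eqref{eq:triangle}.
\end{proof}

\begin{remark}
The ties in these distances are inessential. One can add $\epsilon\cdot(N+1+\text{the position of $x$ in $\succ_v$})$ to each $d(v,x)$. This preserves \eqref{eq:triangle} and makes all preferences strict.
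\end{remark}

\subsection{Bounding a Packing by Choosing Pivots}

We will scale the voters' weights so that each link is broken by at most one unit of weight.

\begin{definition}[Packing]
A \emph{packing} is a vector $\mu$ of non-negative weights on the subsets of $[N]$ with $\sum_{S\ni e}\mu(S)\le1$ for all $e\in[N]$. Its \emph{mass} is $M=\sum_S\mu(S)$.
\end{definition}

For an index $i\in\{0,\ldots,N\}$ and a link $e$, let $\dist{i}{e}$ be the number of links that one traverses when walking from $i$ up to and including $e$. That is, $\dist{i}{e}=e-i$ if $e>i$, and $\dist{i}{e}=i-e+1$ if $e\le i$.

\begin{lemma}\label{lem:pivot}
Let $\mu$ be a packing of mass $M$, and let $\pi_0,\ldots,\pi_N\ge0$ be arbitrary \emph{pivot weights}. Define the \emph{coverage} of link $e$ as $c_e=\sum_i\pi_i\,(M-\dist{i}{e})^+$. Then,
\[
 L(\mu)\le\sum_e\delta_e\min(e,M)
 \qquad\text{and}\qquad
 \Big(\sum_i\pi_i\Big)\,R(\mu)\ge\sum_e\delta_e\,c_e .
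\]
\end{lemma}

\begin{proof}
$L(S)$ is the sum of $\delta_e$ over all $e$ such that $S$ meets $\{1,\ldots,e\}$. The sets that do so have total weight at most $\min(e,M)$. This proves the first bound.

For the second, fix $i$. $R(S)$ is at least the drop of the block containing $i$. Link $e$ contributes $\delta_e$ to this drop if $S$ avoids the $\dist{i}{e}$ links on the walk from $i$ through $e$. By a union bound, such sets have total weight at least $(M-\dist{i}{e})^+$. Thus, $R(\mu)\ge\sum_e\delta_e(M-\dist{i}{e})^+$. Multiply by $\pi_i$ and sum over $i$.
\end{proof}

The coverage provided by one pivot falls off linearly on both sides. If consecutive pivots are $\lfloor M\rfloor$ apart, the slopes cancel, and all links between them are covered equally. For $M\ge1$, we use the notation
\begin{equation}\label{eq:notation}
 g=\lfloor M\rfloor,\qquad a=M-g,\qquad \kappa=2M-g-1=g-1+2a .
\end{equation}

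\begin{lemma}\label{lem:cover}
If $1\le g\le N$, then there are pivot weights of total weight $N/g$ such that $c_e\ge e-1+a$ for $e\le g$, and $c_e\ge\kappa$ for $e>g$.
\end{lemma}

\begin{proof}
Write $N=gB+r$ with $0\le r<g$. Put weight $1$ on each of $g,2g,\ldots,Bg$. If $r>0$, also put weight $r/g$ on $N$. We distinguish three kinds of links.
\begin{itemize}
\item If $e\le g$, then pivot $g$ contributes $M-(g-e+1)=e-1+a$.
\item If $e=jg+k$ with $1\le j<B$ and $1\le k\le g$, then pivots $jg$ and $(j+1)g$ together contribute $(M-k)+(M-(g-k+1))=\kappa$.
\item If $e=Bg+k$ with $1\le k\le r$, let $u=k-1+a\le r$. Pivot $Bg$ contributes $M-k=\kappa-u$. Pivot $N$ contributes
\[
 \frac rg\,\big(M-(r-k+1)\big)=\frac rg\,(g-r+u)=u+\frac{(g-r)(r-u)}{g}\ge u.\qedhere
\]
\end{itemize}
\end{proof}

\section{The Optimal Growth Rate for Chains of Preferences}\label{sec:chains}

For $0<p<1$, define
\[
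 \psi(p)=2\sum_{k\ge1}\big(1-k(1-p)\big)^+ .
\]

\begin{theorem}\label{thm:chain}
Let $0<p<1$, and let $x_0,\ldots,x_N$ be a chain of $\ell=N+1$ candidates with $p_{x_{e-1},x_e}\ge p$ for all $e\in[N]$. Then,
\[
 C(x_0)\le\Big(1+\frac{2\ell}{\psi(p)}\Big)\,C(x_N).
\]
Conversely, let $p$ be rational, $g=\lfloor1/(1-p)\rfloor$, and $\ell>2g$. Then, there are such a chain and a consistent pseudo-metric with $C(x_0)/C(x_N)\ge1+2(\ell-2g)/\psi(p)$.
\end{theorem}

\begin{proof}
Let $M=1/(1-p)>1$, and define $g,a,\kappa$ by \eqref{eq:notation}. Summing the series gives
\begin{equation}\label{eq:psi}
 \psi:=\psi(p)=\frac{g\kappa}{M}=M-1+\frac{a(1-a)}{M}.
\end{equation}

We first prove the upper bound. Let each voter $v$ place weight $M/m$ on $S_v$. This defines a packing $\mu$ of mass $M$. By Lemma~\ref{lem:voter}, it suffices to show that $L(\mu)\le(\ell/\psi)R(\mu)$. By Lemma~\ref{lem:pivot}, it suffices in turn to find pivot weights of total weight $\ell/g$ with
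\begin{equation}\label{eq:need}
 c_e\ge\frac{\psi}{g}\,\min(e,M)\qquad\text{for all }e\in[N].
\end{equation}

If $g\le N$, take the weights of Lemma~\ref{lem:cover}, and add weight $1/g$ on pivot $0$. For $e>g$, \eqref{eq:need} reads $c_e\ge\kappa$, and holds. For $e\le g$, we need $e-1+a+(M-e)/g\ge e\psi/g$. Both sides are affine in $e$, so we check the two endpoints. At $e=1$, the left side is at least $(a+M-1)/g=\kappa/g\ge\psi/g$. At $e=g$, it is $M-1+a/g$, which is at least $\psi$ by \eqref{eq:psi}.

If $g>N$, so that $M\ge N+1$, put weight $N/g$ on pivot $N$ and weight $1/g$ on pivot $0$. Then $gc_e=N(M-N+e-1)+M-e$. This affine function of $e$ is non-negative at $e=0$. At $e=N$, it equals $N(M-1)+(M-N)$, which is at least $N\psi$ by \eqref{eq:psi}. So \eqref{eq:need} holds again.

For the converse, let $B=\lfloor N/g\rfloor\ge2$. Set $\delta_e=1$ for $e\in\{g,2g,\ldots,Bg\}$, and $\delta_e=0$ otherwise. The packing consists of
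\begin{itemize}
\item the set $\{r,r+g,\ldots,r+(B-1)g\}$ with weight $1$, for each $1\le r<g$;
\item the set $\{g,2g,\ldots,Bg\}$ with weight $1-a$;
\item the two sets $\{jg: j\in[B]\text{ odd}\}$ and $\{jg: j\in[B]\text{ even}\}$, with weight $a$ each.
\end{itemize}
Its mass is $M$. The set of the second kind has $R=0$, and all others have $R=1$, so $R(\mu)=\kappa>0$. Every set has $L\ge B-1\ge(\ell-2g)/g$. Create voters in proportion to $\mu$, and apply Lemma~\ref{lem:realize}. Each link is broken by at most a $1/M=1-p$ fraction of the voters, and
\[
 \frac{C(x_0)}{C(x_N)}=1+\frac{2L(\mu)}{R(\mu)}\ge1+\frac{2M(\ell-2g)}{g\kappa}=1+\frac{2(\ell-2g)}{\psi}.\qedhere
\]
\end{proof}

\subsection{Special Cases}

For $p\le\frac12$, we have $\psi(p)=2p$. Here, Theorem~\ref{thm:chain} shows that the growth rate $1/p$ of \cite{Kempe20} is optimal (and the additive term in \cite{Kempe20} is better than ours). For every $p>\frac12$, we have $\psi(p)>2p$, so the true rate is strictly smaller. If $p=1-1/g$ for an integer $g\ge2$, then $\psi(p)=g-1$, and the bound is $1+2\ell/(g-1)$. For example, at $p=\frac34$ the rate falls from $\frac43$ to $\frac23$, and it tends to $0$ as $p\to1$.

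\section{Distortion of Ranked Pairs and Schulze}\label{sec:rp}

Immunity supplies more than a chain. It also ties the number of voters who may break a link to the number of voters who prefer the winner to the optimum. The latter voters are far from the optimum, and they account for the term $H$ in the following definition:
\[
 \lambda_N=\sup\frac{L(\mu)}{H+R(\mu)} .
\]
The supremum is over all height vectors with $N$ links and $H>0$, and all packings with $\mu(\emptyset)=0$. Appending an unbroken link with $\delta_e=0$ changes neither $L$ nor $R$, so $\lambda_N$ is non-decreasing in $N$.

\subsection{All Immune Rules Have the Same Distortion}

\begin{proposition}\label{prop:reduction}
Every rule that always elects an immune candidate has distortion exactly $1+2\lambda_{n-1}$ for $n$ candidates.
\end{proposition}

\begin{proof}
For the upper bound, let $w$ be immune and $y\ne w$. Take the chain $w=x_0,\ldots,x_N=y$ given by immunity; it has $N\le n-1$ links. Let $q$ be the number of voters who prefer $w$ to $y$. Each link is broken by at most $m(1-p_{y,w})=q$ voters. We have $q\ge1$, since otherwise no link would be broken, and then all voters would prefer $w$ to $y$.

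Each of the other $m-q$ voters $v$ prefers $y$ to $w$, so $S_v\ne\emptyset$. Let her place weight $1/q$ on $S_v$. This defines a packing $\mu$ with $\mu(\emptyset)=0$. Summing the bounds of Lemma~\ref{lem:voter}, and using its last assertion for the $q$ voters who prefer $w$, we get
\[
 C(w)-C(y)\le q\,L(\mu)\qquad\text{and}\qquad 2C(y)\ge q\,\big(H+R(\mu)\big).
\]
We have $L(\mu)\le\lambda_N(H+R(\mu))$, trivially so if $H=0$. Hence, $C(w)\le(1+2\lambda_{n-1})\,C(y)$.

For the lower bound, let $N=n-1$. Fix a height vector with $H>0$, and a packing $\mu$ of mass $M$ with $\mu(\emptyset)=0$. Decreasing its weights slightly, we may assume that they are rational. Add weight $1+\eta$ on $\emptyset$, for a rational $\eta>0$. Create voters in proportion to these weights, and apply Lemma~\ref{lem:realize}.

In this election, each $x_{i-1}$ is preferred to $x_i$ by weight at least $(M+1+\eta)-1=M+\eta$. On the other hand, a candidate is preferred to one of smaller index by weight at most $M$, because the voters with $S_v=\emptyset$ never have such a preference. Every chain from $x_i$ to $x_{i-1}$ has a step that decreases the index, so no $x_i$ with $i\ge1$ is immune. The rule must therefore elect $x_0$, and
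\[
 \frac{C(x_0)}{C(x_N)}=1+\frac{2L(\mu)}{(1+\eta)H+R(\mu)} .
\]
Let $\eta\to0$, and take the supremum over heights and packings.
\end{proof}

So $D_n=1+2\lambda_N$ with $N=n-1$, and it remains to estimate $\lambda_N$.

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $\Lambda$ be the maximum in the theorem, so that
\begin{equation}\label{eq:Lambda}
 j\le\Lambda\cdot\Big(1+\frac{j(j-1)}{N}\Big)\qquad\text{for all integers }j\ge1 .
\end{equation}
In particular, $\Lambda\ge1$. Fix a height vector, and a packing $\mu$ of mass $M$ with $\mu(\emptyset)=0$. We must show that $L(\mu)\le\Lambda\,(H+R(\mu))$. If $M\le1$, this follows from $L(\mu)\le H$, so assume that $M>1$. Every set of positive weight contains a link, so $M\le N$.

Define $g,a,\kappa$ by \eqref{eq:notation}, and take the pivot weights of Lemma~\ref{lem:cover}. By Lemma~\ref{lem:pivot}, we have $H+R(\mu)\ge\sum_e\delta_e(1+gc_e/N)$ and $L(\mu)\le\sum_e\delta_e\min(e,M)$. Thus, it suffices to show that $\min(e,M)\le\Lambda\,(1+gc_e/N)$ for each link $e$.
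\begin{itemize}
\item For $e\le g$, we have $c_e\ge e-1$, so it is enough that $e\le\Lambda\,(1+g(e-1)/N)$. This inequality is affine in $e$. It holds at $e=1$ because $\Lambda\ge1$, and at $e=g$ by \eqref{eq:Lambda}.
\item For $e>g$, we have $c_e\ge\kappa$, so it is enough that $M\le\Lambda\,(1+g(2M-g-1)/N)$. For fixed $g$, this inequality is affine in $M$. At $M=g$ and $M=g+1$, it is \eqref{eq:Lambda} with $j=g$ and $j=g+1$, respectively.
\end{itemize}
This proves that $\lambda_N\le\Lambda$. For the second claim, note that
\begin{equation}\label{eq:amgm}
 \Lambda=\frac{N}{\min_{j}(j+N/j)-1}\le\frac{N}{2\sqrt N-1}.
\end{equation}
Therefore, $D_n\le\sqrt N+\frac32+\frac1{4\sqrt N-2}$. For $n\ge3$, we have $4\sqrt N-2\ge\sqrt n+\sqrt N$, so the last term is at most $\sqrt n-\sqrt N$.
\end{proof}

\subsection{Exact Values}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $N=\lfloor k^2/4\rfloor$. Every positive integer $j$ has $j(k-j)\le N$, that is, $j+N/j\ge k$. By the identity in \eqref{eq:amgm}, $\lambda_N\le N/(k-1)$.

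For the matching instance, let $g=\lfloor k/2\rfloor$ and $B=\lceil k/2\rceil$, so that $N=gB$. Set $\delta_e=1$ if $g$ divides $e$, and $\delta_e=0$ otherwise; then $H=B$. Give weight $1$ to each of the $g$ residue classes of links modulo $g$.

Every class contains one of the first $g$ links, so its first block has no drop, and $L=B$. The class of multiples of $g$ has $R=0$. For each other class, a block has at most $g-1$ links, so $R\le1$. Hence,
\[
 \lambda_N\ge\frac{gB}{B+g-1}=\frac{N}{k-1}.\qedhere
\]
\end{proof}

Table~\ref{tab:five} shows the resulting election for five candidates.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|ccccc}
weight & broken links & ranking & $x_0$&$x_1$&$x_2$&$x_3$&$x_4$\\ \hline
$1+\eta$ & $\emptyset$ & $x_0\,x_1\,x_2\,x_3\,x_4$ & $1$&$1$&$1$&$1$&$1$\\
$1$ & $\{1,3\}$ & $x_3\,x_4\,x_1\,x_2\,x_0$ & $5/2$&$3/2$&$3/2$&$1/2$&$1/2$\\
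$1$ & $\{2,4\}$ & $x_4\,x_2\,x_3\,x_0\,x_1$ & $2$&$2$&$1$&$1$&$0$
\end{tabular}
\caption{The worst case for $n=5$, with heights $(2,2,1,1,0)$. The last five columns are distances. Only $x_0$ is immune, and $C(x_0)/C(x_4)\to11/3$ as $\eta\to0$.}
\label{tab:five}
\end{table}

\subsection{A Lower Bound for Every Number of Candidates}

Consecutive numbers $\lfloor k^2/4\rfloor$ are about $\sqrt N$ apart. Rounding $N$ down to one of them can cost an additive constant in the distortion, so the leftover links must be put to use. We give each leftover link to a different set, which then cuts the range of heights into $B+1$ equal parts instead of $B$. The two grids of heights do not line up, which doubles the number of links of positive length. Three further sets share those links, so that they are not wasted.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
We may assume that $N\ge4$. Let $g=\lfloor\sqrt N\rfloor\ge2$. Write $N-2=gB+r$ with $0\le r<g$ and $B\ge1$, and let $t=\min(r,g-2)$. We construct $g+1$ pairwise disjoint sets of links, each of weight $1$: there will be $t$ \emph{fine} sets, $g-2-t$ \emph{coarse} sets, and three \emph{rotating} sets.

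The chain descends from height $H=1$ to height $0$ through all multiples of $\frac1B$ and of $\frac1{B+1}$. These $2B+1$ values interlace:
\[
 0<\tfrac1{B+1}<\tfrac1B<\tfrac2{B+1}<\cdots<\tfrac{B-1}{B}<\tfrac{B}{B+1}<1 .
\]
They give $2B$ \emph{descending} links, and any two successive descending links have total drop at most $1/B$. At these heights, we insert \emph{flat} links (with $\delta_e=0$), in any order. The links are assigned as follows.
\begin{itemize}
\item Each coarse set gets its own flat link at each height $i/B$, for $i\in[B]$.
\item Each fine set gets its own flat link at each height $i/(B+1)$, for $i\in[B+1]$.
\item The descending links are dealt out in turn to the three rotating sets, starting from the top. The second and the third rotating set also get one flat link each at height $1$.
\end{itemize}
The number of links is
\[
 (g-2-t)B+t(B+1)+2B+2=gB+t+2\le N .
\]

For every set, the first block ends at height $1$, so $L=1$. Coarse sets have $R\le1/B$, and fine sets have $R\le1/(B+1)$. A block of a rotating set contains at most two descending links, and they are successive, so again $R\le1/B$. By monotonicity of $\lambda_N$,
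\[
 \frac1{\lambda_N}\le\frac{1}{g+1}\Big(1+\frac{g+1-t}{B}+\frac{t}{B+1}\Big)
 =\frac1{g+1}+\frac1B-\frac{t}{(g+1)B(B+1)} .
\]

Both $g$ and $B$ are $\sqrt N+O(1)$, and $\frac t{g+1}=\frac rg+O(N^{-1/2})$. Up to errors of $O(N^{-3/2})$, we therefore have
\[
 \frac1B-\frac{t}{(g+1)B(B+1)}\approx\frac1{B+r/g}=\frac g{N-2}\approx\frac gN,
 \qquad\quad
 \frac1{g+1}\approx\frac1g-\frac1N .
\]
Since $\frac1g+\frac gN=\frac2{\sqrt N}+\frac{(\sqrt N-g)^2}{gN}$, we obtain
\[
 \frac1{\lambda_N}\le\frac2{\sqrt N}-\frac1N+O(N^{-3/2}).
\]
Thus, $\lambda_N\ge\frac12\sqrt N+\frac14-O(N^{-1/2})$, and $D_n=1+2\lambda_N\ge\sqrt n+\frac32-O(1/\sqrt n)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined the distortion of Ranked Pairs and the Schulze rule up to an additive $O(1/\sqrt n)$ for all $n$, and exactly for infinitely many $n$. The worst elections have only one immune candidate. Consequently, no way of choosing among the Split Cycle winners, deterministic or randomized, can do better or worse than these two rules.

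We do not have a closed form for $D_n$ at the remaining values of $n$. Proposition~\ref{prop:reduction} expresses it as a finite-dimensional optimization problem, but the bound in part 1 of Theorem~\ref{thm:main} is not always attained: for $n=4$, it gives $17/5$, whereas $D_4=3$. An exact formula may require choosing different pivots for different voters.

Our lower bounds also use general metrics. It would be interesting to know how the distortion of these rules grows in Euclidean spaces of fixed dimension.

\begin{thebibliography}{99}

\bibitem{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem{CFHRWY26}
Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye.
Stable voting rules on the edge of optimal metric distortion.
arXiv:2609.08259, 2026.

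\bibitem{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
In \emph{Proc.\ SODA}, 2022.

\bibitem{CRTW25}
M.~Charikar, P.~Ramakrishnan, Z.~Tan, and K.~Wang.
Metric distortion for tournament voting and beyond.
In \emph{Proc.\ EC}, 2025. arXiv:2505.13630.

\bibitem{CRWW24}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier.
\emph{Journal of the ACM}, 2024.

\bibitem{DBH25}
M.~D\"oring, M.~Brill, and J.~Heitzig.
The River method.
arXiv:2504.14195, 2025.

\bibitem{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proc.\ FOCS}, 2020.

\bibitem{GKM17}
A.~Goel, A.~K.~Krishnaswamy, and K.~Munagala.
Metric distortion of social choice rules: Lower bounds and fairness properties.
In \emph{Proc.\ EC}, 2017.

\bibitem{HP23a}
W.~H.~Holliday and E.~Pacuit.
Split Cycle: A new Condorcet-consistent voting method independent of clones and immune to spoilers.
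\emph{Public Choice}, 2023. arXiv:2004.02350.

\bibitem{HP23b}
W.~H.~Holliday and E.~Pacuit.
Stable Voting.
\emph{Constitutional Political Economy}, 2023.

\bibitem{Kempe20}
D.~Kempe.
An analysis framework for metric voting based on LP duality.
In \emph{Proc.\ AAAI}, 2020. arXiv:1911.07162.

\bibitem{KK22}
F.~E.~Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{Proc.\ IJCAI}, 2022.

\bibitem{LW26}
J.~Lin and C.~Wang.
Improved metric distortion bounds for deterministic weighted-tournament voting rules.
arXiv:2608.15247, 2026.

\bibitem{MW19}
K.~Munagala and K.~Wang.
Improved metric distortion for deterministic social choice rules.
In \emph{Proc.\ EC}, 2019.

\bibitem{PR06}
A.~D.~Procaccia and J.~S.~Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Proc.\ Cooperative Information Agents}, 2006.

\bibitem{Schulze11}
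M.~Schulze.
A new monotonic, clone-independent, reversal symmetric, and Condorcet-consistent single-winner election method.
\emph{Social Choice and Welfare}, 36:267--303, 2011.

\bibitem{Tideman87}
T.~N.~Tideman.
Independence of clones as a criterion for voting rules.
\emph{Social Choice and Welfare}, 4:185--206, 1987.

\end{thebibliography}

\end{document}
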